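\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Soc}{\operatorname{Soc}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ov}{\overline}

\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjectureAR}{Conjecture (Auslander-Reiten)}
\newtheorem*{theoremmain}{{\rm \ref{main}.}\;Theorem}
\newtheorem*{theoremsingle}{{\rm \ref{single}.}\;Theorem}
\newtheorem*{theoremshort}{{\rm \ref{short}.}\;Theorem}
\theoremstyle{definition}
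\newtheorem{chunk}[theorem]{}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{theorem}

\begin{document}
\title[Optimal Ext tests for freeness]{Optimal Ext tests for freeness\\ over local rings with $\fm^3=0$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

How many Ext modules have to vanish before a module is known to be free? The question is a quantitative form of a problem that goes back to \cite{AR}.

\begin{conjectureAR}
A finitely generated module $M$ over a commutative Noetherian local ring $(R,\fm)$ is free whenever $\Ext^i_R(M,M\oplus R)=0$ for all $i>0$.
\end{conjectureAR}

Huneke, \c Sega and Vraciu \cite[4.1]{HSV} proved the conjecture when $\fm^3=0$. They need vanishing in four consecutive degrees $i\ge2$, and in only one positive degree if $R$ is Gorenstein; the latter result builds on work of Hoshino \cite{Ho}. Ringel and Zhang \cite[Theorem 1.5]{RZ} later treated local algebras with radical cube zero that need not be commutative. They need a single vanishing $\Ext^i_R(M,M)$, but assume $\Ext^j_R(M,R)=0$ for all $j>0$. The same assumption is made in the extension to non-local algebras by Zhang and Zhou \cite{ZZ}. For general noncommutative Artin algebras, a counterexample has been announced in \cite{OAI}.

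Our main result asks for just one vanishing Ext module of each kind, and the two degrees may be far apart.

\begin{theoremmain}
Let $(R,\fm)$ be a commutative Artinian local ring with $\fm^3=0$, and let $M$ be a finitely generated $R$-module. Assume that
\[
\Ext^i_R(M,M)=0=\Ext^j_R(M,R),
\]
where $2\le i<j$ or $(i,j)=(1,2)$. Then $M$ is free.
\end{theoremmain}

Thus, if $M$ is not free, then $\Ext^i_R(M,M\oplus R)$ vanishes for at most one $i\ge2$, and never for two consecutive positive values of $i$. The Gorenstein case suggests that it should not vanish at all. This is false in every degree, so two is the optimal number. Degree one is settled by the easy Example \ref{transpose}, and a single ring serves for all the other degrees.

\begin{theoremsingle}
Over every infinite field there is a commutative Artinian local algebra $(R,\fm)$ with $\fm^3=0$ which has, for each $i\ge2$, a non-free finitely generated module $M$ satisfying
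\[
\Ext^i_R(M,M\oplus R)=0=\Ext^1_R(M,R).
\]
\end{theoremsingle}

The special role of $i=1$ in Theorem \ref{main} is also unavoidable. Theorem \ref{rigid} gives a non-free module with $\Ext^1_R(M,M)=0$ and $\Ext^j_R(M,R)=0$ for all positive $j\ne2$. Consequently, among the pairs of positive integers $(i,j)$ with $j\ge i$ or $j=1$, those in Theorem \ref{main} are exactly the ones that detect freeness over all rings with $\fm^3=0$. We do not decide the pairs with $2\le j<i$.

A second theorem of Huneke, \c Sega and Vraciu \cite[4.2]{HSV} concerns modules with $\fm^2M=0$ over any Artinian local ring. It requires $\Ext^i_R(M,M\oplus R)=0$ for $1\le i\le\max\{3,\nu(M),\nu(\fm M)\}$, where $\nu(-)$ counts minimal generators. We remove the dependence on $M$.

\begin{theoremshort}
Let $(R,\fm)$ be a commutative Noetherian local ring and $M$ a nonzero finitely generated $R$-module with $\fm^2M=0$ and $\Ext^1_R(M,M)=0$.

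Then $\fm^2=0$. If, in addition, $\Ext^j_R(M,R)=0$ for some $j\ge2$, then $M$ is free.
\end{theoremshort}

The exponents of $\fm$ in the hypotheses of Theorems \ref{main} and \ref{short} cannot be raised. B\"ohmler and Marczinzik \cite{BM} exhibit a Gorenstein ring with $\fm^4=0$ and a non-free module with $\fm^3M=0$ and $\Ext^1_R(M,M)=\Ext^2_R(M,M)=0$.

Theorem \ref{main} also bears on Tachikawa's conjecture. Avramov, Buchweitz and \c Sega \cite{ABS} asked, in particular, whether a Cohen-Macaulay local ring with canonical module $\omega$ is Gorenstein when $\Ext^i_R(\omega,R)$ vanishes in $\dim R+1$ consecutive positive degrees. The answer is negative for a ring with $\fm^4=0$, see \cite{BM}. For $\fm^3=0$, the criterion in \cite[2.10]{HSV} uses degree $1$, or degrees $2$ and $3$, or three consecutive higher degrees. Corollary \ref{CM} shows that any one positive degree suffices, and answers the question affirmatively for all rings with an Artinian reduction satisfying $\fm^3=0$.

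In Section \ref{betti} we derive inequalities for Betti numbers from one vanishing Ext module. Section \ref{cube} applies them to $\Ext^j_R(M,R)$ when $\fm^3=0$.

The freeness criteria are proved in Section \ref{conjecture}. Sections \ref{one degree} and \ref{rigid module} construct the examples.

\section{Betti numbers}\label{betti}

Throughout, $(R,\fm,k)$ is a commutative Noetherian local ring and modules are finitely generated. Length is denoted by $\lambda(-)$. We put $e=\nu(\fm)$ and $a=\nu(\fm^2)$, and for a module $X$ we put
\[
\kappa(X)=e\,\nu(X)-\nu(\fm X).
\]
Given a module $M$, we write $F$ for its minimal free resolution, $b_l$ for the rank of $F_l$, and $M_l\subseteq\fm F_{l-1}$ for its $l$th syzygy, with $M_0=M$. For $i>0$, the condition $\Ext^i_R(M,N)=0$ says that every homomorphism $M_i\to N$ extends to $F_{i-1}$.

\begin{chunk}\label{summands}
Assume that $R$ is Artinian, $N$ is not injective, and $\Ext^i_R(M,N)=0$. Then
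\[
\Soc(M_l)\subseteq\fm M_l\quad\text{for}\quad 0\le l<i.
\]
Otherwise $k$ is a direct summand of $M_l$, so $\Ext^{i-l}_R(k,N)=0$. The injective dimension of $N$ is then finite, hence zero.
\end{chunk}

\begin{chunk}\label{lescot}
If $\fm^2M_l=0$ and $\fm M_{l+1}=\fm^2F_l$, then
\[
b_{l+1}=\kappa(M_l)\quad\text{and}\quad\kappa(M_{l+1})=eb_{l+1}-ab_l.
\]
The second formula is clear. The first, which is the count used by Lescot \cite{Le}, is read off from the exact sequence
\[
0\lra M_{l+1}/\fm^2F_l\lra\fm F_l/\fm^2F_l\lra\fm M_l\lra0.
\]
\end{chunk}

\begin{chunk}\label{monotone}
Assume $a>0$. The function $f(t)=e-a/t$ is strictly increasing for $t>0$. Hence, if $t_1,\dots,t_n$ are positive and $t_{l+1}=f(t_l)$ for $1\le l\le n$, then the sequence $t_1,\dots,t_{n+1}$ is constant or strictly monotone. For $t>0$, the inequality $t\le f(t)$ is equivalent to $t(e-t)\ge a$.
\end{chunk}

The next lemma is the usual lower bound for Hom given by the Euler form of a Kronecker quiver, written so that no coefficient field is needed. For the use of such quivers in this subject, see \cite[Appendix A]{RZ}.

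\begin{lemma}\label{euler}
Let $N''\subseteq N'$ be modules with $\fm N'\subseteq N''$ and $\fm N''=0$. For any module $X$, the image $H$ of $\Hom_R(X,N')\to\Hom_R(X,N'/N'')$ satisfies
\[
\lambda(H)\ge\nu(X)\lambda(N'/N'')-\kappa(X)\lambda(N'').
\]
\end{lemma}

\begin{proof}
As $\fm^2N'=0$, we may replace $X$ by $X/\fm^2X$. Write $X=G/K$, where $G=(R/\fm^2)^{\nu(X)}$ and $K\subseteq\fm G$ is a vector space of dimension $\kappa(X)$. The restriction map $\Hom_R(G,N')\to\Hom_R(K,N'')$ kills $\Hom_R(G,N'')$, so it induces a map
\[
\Hom_R(G,N'/N'')\lra\Hom_R(K,N'').
\]
Its kernel is $H$. Now compare lengths.
\end{proof}

\begin{lemma}\label{counts}
Assume $\Ext^i_R(M,N)=0$ for some $i>0$, and set $n_p=\lambda(\fm^pN/\fm^{p+1}N)$.
\begin{enumerate}[\quad\rm(1)]
\item If $\fm^3N=0$, then $b_{i-1}n_0-b_in_1+\kappa(M_i)n_2\ge0$.
\item If $\fm^2N=0$, then $b_in_0\le\kappa(M_i)n_1$.
\item If $\fm^2N=0$, $N\ne0$ and $\fm^2M_{i-1}=0$, then $\fm M_i=\fm^2F_{i-1}$.
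\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $M_i\subseteq\fm F_{i-1}$, restriction of maps $F_{i-1}\to N$ induces a map
\begin{equation}\label{restriction}
\Hom_R(F_{i-1},N/\fm N)\lra\Hom_R(M_i,\fm N/\fm^2N).
\end{equation}
Apply Lemma \ref{euler} with $X=M_i$, $N'=\fm N$ and $N''=\fm^2N$. Every map $M_i\to\fm N$ extends to a map $F_{i-1}\to N$, so $H$ lies in the image of \eqref{restriction}. Therefore $b_in_1-\kappa(M_i)n_2\le\lambda(H)\le b_{i-1}n_0$.

(2) Every map $M_i\to N$ extends to $F_{i-1}$, and so has image in $\fm N$. Thus $H=0$ in Lemma \ref{euler} for $X=M_i$, $N'=N$ and $N''=\fm N$.

(3) We have $\fm^2F_{i-1}\subseteq M_i$, and every map $M_i\to N$ vanishes on this submodule, because it extends to $F_{i-1}$. As $k$ embeds in $N$, the same holds for every map $M_i\to k$. Hence $\fm^2F_{i-1}\subseteq\fm M_i$. The reverse inclusion follows from minimality.
\end{proof}

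\section{Rings with $\fm^3=0$}\label{cube}

Vanishing of $\Ext^j_R(M,R)$ in several consecutive degrees is known to force constant Betti numbers, see \cite[2.8]{HSV} and \cite[Theorem 1.2]{RZ}. We show that vanishing in one degree already controls the resolution in lower degrees. When $M$ is a non-free module over an Artinian ring, all $b_l$ are positive, and we set $\rho_l=b_l/b_{l-1}$.

\begin{proposition}\label{ratios}
Assume that $\fm^3=0$, that $R$ is not Gorenstein, and that $M$ is not free. If $\Ext^j_R(M,R)=0$ for some $j\ge3$, then:
\begin{enumerate}[\quad\rm(1)]
\item $a\ge2$, and $\fm M_l=\fm^2F_{l-1}$ for $2\le l\le j$.
\item $b_2=\kappa(M_1)$, and $b_{l+1}=\kappa(M_l)=eb_l-ab_{l-1}$ for $2\le l<j$.
\item $\rho_2\le\rho_3\le\dots\le\rho_j$ and $\rho_{j-1}\rho_j\le1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For $l\ge2$, minimality gives $\Soc(F_{l-1})\subseteq M_l$. Let $s\in\Soc(R)$ and let $\varepsilon$ be a basis element of $F_{j-1}$. Suppose $s\varepsilon\notin\fm M_j$. As $R$ is not Gorenstein, there exists $s'\in\Soc(R)\smallsetminus Rs$, and some composite $M_j\to k\to R$ sends $s\varepsilon$ to $s'$. An extension $g\colon F_{j-1}\to R$ of this map gives $s'=sg(\varepsilon)$, a contradiction. Thus
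\[
\Soc(F_{j-1})\subseteq\fm M_j\subseteq\fm^2F_{j-1}\subseteq\Soc(F_{j-1}).
\]
This settles the case $l=j$ and shows that $\Soc(R)=\fm^2$, whence $a\ge2$. For $2\le l<j$, we have $\fm^2F_{l-1}\subseteq\Soc(M_l)\subseteq\fm M_l$ by \ref{summands}.

(2) This follows from (1) and \ref{lescot}, since $\fm^2M_l=0$ for $l\ge1$. In the same way, $\kappa(M_j)=eb_j-ab_{j-1}$.

(3) Lemma \ref{counts}(1), with $N=R$, gives
\[
0\le b_{j-1}-eb_j+a\kappa(M_j)=(a-1)\big(\kappa(M_j)-b_{j-1}\big).
\]
Since $\kappa(M_j)=b_jf(\rho_j)$, this means that
\begin{equation}\label{lower}
\rho_jf(\rho_j)\ge1.
\end{equation}

Next, the differentials of $F$ induce a complex of vector spaces
\[
\Hom_R(F_{j-2},k)\lra\Hom_R(F_{j-1},\fm/\fm^2)\lra\Hom_R(F_j,\fm^2).
\]
Observe that if $2\le l\le j$ and $g\colon F_{l-1}\to R$ satisfies $g(M_l)\subseteq\fm^2$, then $g(F_{l-1})\subseteq\fm$. Indeed, (1) gives $\fm^2g(F_{l-1})=g(\fm M_l)=0$, while $\fm^2\neq0$.

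For $l=j-1$ the observation says that the first map of the complex is injective. Any map $F_j\to\fm^2$ factors through $M_j$, and the resulting map extends to some $g\colon F_{j-1}\to R$. By the observation for $l=j$, the image of $g$ lies in $\fm$. So the second map is surjective.

It follows that $eb_{j-1}\ge b_{j-2}+ab_j$. By (2) we have $eb_{j-1}=b_j+ab_{j-2}$, so $(a-1)(b_{j-2}-b_j)\ge0$. This proves $\rho_{j-1}\rho_j\le1$.

Together with \eqref{lower} this gives $\rho_{j-1}\le f(\rho_j)$. By (2) we have $\rho_{l+1}=f(\rho_l)$ for $2\le l<j$. Hence \ref{monotone} shows that the sequence $\rho_2,\dots,\rho_j,f(\rho_j)$ is non-decreasing.
\end{proof}

\section{The Auslander-Reiten conjecture}\label{conjecture}

The two freeness criteria are stated first. Their proofs come after a proposition on self-extensions.

\begin{theorem}\label{main}
Let $(R,\fm)$ be an Artinian local ring with $\fm^3=0$, and let $M$ be an $R$-module. Assume that
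\[
\Ext^i_R(M,M)=0=\Ext^j_R(M,R),
\]
where $2\le i<j$ or $(i,j)=(1,2)$. Then $M$ is free.
\end{theorem}

\begin{theorem}\label{short}
Let $(R,\fm)$ be a Noetherian local ring and $M$ a nonzero $R$-module with $\fm^2M=0$ and $\Ext^1_R(M,M)=0$.

Then $\fm^2=0$. If, in addition, $\Ext^j_R(M,R)=0$ for some $j\ge2$, then $M$ is free.
\end{theorem}

For Gorenstein rings we rely on \cite[4.1(2)]{HSV}:

\begin{chunk}\label{gorenstein}
Over a Gorenstein local ring with $\fm^3=0$, a non-free module $M$ has $\Ext^i_R(M,M)\ne0$ for every $i>0$.
\end{chunk}

The next result sharpens \cite[4.4]{HSV}, where at least three vanishing Ext modules are used in each part.

\begin{proposition}\label{self}
Assume $\fm^2\ne0$, and let $M$ be a nonzero module with $\fm^2M=0$.
\begin{enumerate}[\quad\rm(1)]
\item $\Ext^1_R(M,M)\ne0$.
\item If $\fm^3=0$, then $\Ext^i_R(M,M)\ne0$ for every $i>0$.
\end{enumerate}
\end{proposition}

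\begin{proof}
Set $p=\nu(M)$ and $q=\lambda(\fm M)$. Note that $e\ge1$ and $a\ge1$.

(1) Suppose $\Ext^1_R(M,M)=0$. Lemma \ref{counts}(3) and \ref{lescot} give $b_1=ep-q$ and $\kappa(M_1)=eb_1-ap$. The map \eqref{restriction} is now a surjection
\[
\Hom_R(F_0,M/\fm M)\lra\Hom_R(M_1,\fm M),
\]
and the augmentation $F_0\to M$ defines a nonzero element of its kernel. Therefore $p^2>b_1q$. On the other hand, Lemma \ref{counts}(2) yields
\[
0\ge b_1p-(eb_1-ap)q=e(p^2-b_1q)+(a-1)pq.
\]
The right-hand side is positive, a contradiction.

(2) Suppose $\Ext^i_R(M,M)=0$ with $i\ge2$. The module $M$ is not faithful, so it is neither free nor injective. We have $\fm M_l=\fm^2F_{l-1}$ for $1\le l\le i$: use \ref{summands} for $l<i$, and Lemma \ref{counts}(3) for $l=i$. Set $\gamma=q/p$. By \ref{lescot},
\[
\rho_1=e-\gamma,\qquad\rho_{l+1}=f(\rho_l)\ \text{ for } 1\le l<i,\qquad\kappa(M_i)=b_if(\rho_i).
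\]
Parts (1) and (2) of Lemma \ref{counts} give $\gamma\rho_i\le1\le\gamma f(\rho_i)$. By \ref{monotone} the sequence $\rho_1,\dots,\rho_i$ is non-decreasing, and
\[
a\le\rho_1(e-\rho_1)=\gamma\rho_1\le\gamma\rho_i\le1.
\]
Thus $a=1$ and $\gamma(e-\gamma)=1$. As $\gamma$ is a positive rational number, $\gamma=1$ and $e=2$.

It follows that $b_2=b_1$, so $\lambda(M_2)=b_2+\lambda(\fm^2F_1)=2b_1$. The inclusion $\Soc(F_1)\subseteq M_2$ is strict, because $\fm M_2\ne0$. Hence $\lambda(\Soc(R))<2$, and $R$ is Gorenstein. This contradicts \ref{gorenstein}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{short}}]
Proposition \ref{self}(1) gives $\fm^2=0$. If $M$ is not free, then $M_1$ is a nonzero vector space. By \ref{summands}, the vanishing of $\Ext^j_R(M,R)$ then forces $R$ to be Gorenstein, contrary to \ref{gorenstein}.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{main}}]
Suppose that $M$ is not free. By \ref{gorenstein}, $R$ is not Gorenstein. As $j\ge2$, we get $\Soc(M_1)\subseteq\fm M_1$ from \ref{summands}. In particular, $\fm^2\ne0$.

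If $(i,j)=(1,2)$, then the exact sequence
\[
\Ext^1_R(M,M)\lra\Ext^2_R(M,M_1)\lra\Ext^2_R(M,F_0)
\]
gives $\Ext^1_R(M_1,M_1)\cong\Ext^2_R(M,M_1)=0$. Since $\fm^2M_1=0$, this contradicts Proposition \ref{self}(1).

Assume now $2\le i<j$, so that Proposition \ref{ratios} applies. Set $z=\lambda(\fm M_1)$. The equality $b_2=\kappa(M_1)$ reads $z=b_1(e-\rho_2)$. Since $M_1\cap\fm^2F_0$ lies in $\Soc(M_1)$, it equals $\fm M_1$. Consequently,
\[
\lambda(M/\fm M)=b_0,\qquad\lambda(\fm M/\fm^2M)=eb_0-b_1,\qquad\lambda(\fm^2M)=ab_0-z.
\]
Apply Lemma \ref{counts}(1) with $N=M$. Using $\kappa(M_i)=b_{i+1}=eb_i-ab_{i-1}$, we obtain
\begin{align*}
0&\le b_{i-1}b_0-b_i(eb_0-b_1)+b_{i+1}(ab_0-z)\\
&=(a-1)\,b_0b_{i-1}(\rho_i\rho_{i+1}-1)+b_1b_i\big(1-\rho_{i+1}(e-\rho_2)\big).
\end{align*}
The first summand is at most zero, as $\rho_i\rho_{i+1}\le\rho_{j-1}\rho_j\le1$. For the second, note that $e-\rho_2\ge0$ and $\rho_2\le\rho_3=f(\rho_2)$. Hence
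\[
\rho_{i+1}(e-\rho_2)\ge\rho_2(e-\rho_2)\ge a\ge2.
\]
The second summand is therefore negative, a contradiction.
\end{proof}

\begin{corollary}\label{CM}
Let $R$ be a Cohen-Macaulay local ring of dimension $d$, with a regular sequence $\boldsymbol x=x_1,\dots,x_d$ such that $\fm^3\subseteq(\boldsymbol x)$.
\begin{enumerate}[\quad\rm(1)]
\item If $M$ is maximal Cohen-Macaulay and $\Ext^n_R(M,M\oplus R)=0$ for $d+2$ consecutive positive values of $n$, then $M$ is free.
\item If $\omega$ is a canonical module and $\Ext^n_R(\omega,R)=0$ for $d+1$ consecutive positive values of $n$, then $R$ is Gorenstein.
\end{enumerate}
\end{corollary}

\begin{proof}
Let bars denote reduction modulo $\boldsymbol x$. Suppose that $M$, $N$ are maximal Cohen-Macaulay and $\Ext^n_R(M,N)=0$ for $l\le n\le l+d$. Reducing $N$ by one element at a time gives $\Ext^l_{\ov R}(\ov M,\ov N)\cong\Ext^l_R(M,\ov N)=0$. Freeness of $M$ and the Gorenstein property of $R$ can be tested modulo $\boldsymbol x$, so we may assume $d=0$.

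Now (1) is a case of Theorem \ref{main}. In (2), the case $n=1$ is \cite[2.10]{HSV}; see also \cite[Section 5]{ABS}. For $n\ge2$, apply Theorem \ref{main} to the injective module $\omega$, with $(i,j)=(n-1,n)$.
\end{proof}

\begin{example}\label{transpose}
Let $R=k[x,y]/(x,y)^2$ and $M=R^2/R(x,y)$. Then $M_1\cong k$, and $\Ext^1_R(M,N)\cong\Soc(N)/\fm N$ for every $N$. As $\Soc(R)=\fm$ and $\Soc(M)=\fm M$, we get $\Ext^1_R(M,M\oplus R)=0$. So one cannot allow $(i,j)=(1,1)$ in Theorem \ref{main}, or $j=1$ in Theorem \ref{short}.
\end{example}

\section{Vanishing in a single degree}\label{one degree}

The rings in the remaining two sections are graded algebras $R=k\oplus V\oplus W$, with $V$ in degree $1$ and $W$ in degree $2$. Any symmetric bilinear map $V\times V\to W$ defines such an algebra. It is commutative and local, with $\fm^3=0$.

\begin{theorem}\label{single}
Over every infinite field $k$ there is a standard graded algebra $R$ with Hilbert series $1+37t+4t^2$ which has, for each $i\ge2$, a non-free module $M$ satisfying
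\[
\Ext^i_R(M,M\oplus R)=0=\Ext^1_R(M,R).
\]
\end{theorem}

We build the resolution of $M$ backwards, starting from a cyclic module. The horseshoe lemma reduces every step to computations with two fixed cyclic modules.

\begin{chunk}\label{family}
Let $D$, $U$, $W$ be vector spaces with bases $y_1,\dots,y_{32}$, $u_1,\dots,u_4$ and $w_1,\dots,w_4$, respectively. Set $C=kx\oplus D$ and $V=C\oplus U$. We consider the symmetric multiplications $V\times V\to W$ with
\[
xC=0,\qquad U^2=0,\qquad xu_s=w_s\quad(1\le s\le4).
\]
They form an affine space. For $P\in\{C,V\}$ we write $\iota\colon P\to V$ for the inclusion.
\end{chunk}

\begin{lemma}\label{general}
Some multiplication as in {\rm\ref{family}} has the following properties.
\begin{enumerate}[\quad\rm(1)]
\item The map $D\to W^8$, $d\mapsto(y_1d,\dots,y_8d)$, is bijective.
\item Let $P\in\{C,V\}$. If linear maps $\varphi\colon P\to V$ and $\psi\colon C\to V$ satisfy
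\begin{equation}\label{adjoint}
c\,\varphi(v)=\psi(c)\,v\quad\text{for all } c\in C,\ v\in P,
\end{equation}
then $\varphi\in k\iota+\Hom_k(P,kx)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition (1) is Zariski open. It holds if $y_sy_{8r+t}=\delta_{st}w_{r+1}$ for $1\le s,t\le8$ and $0\le r\le3$.

For every multiplication, the linear system \eqref{adjoint} has the solution $(\iota,\iota)$ and the solutions in $\Hom_k(P,kx)\oplus0$. When $P=C$, it also has those in $0\oplus\Hom_k(C,kx)$. Call the linear combinations of these solutions trivial. It is an open condition that all solutions be trivial. As $k$ is infinite, it suffices to find one multiplication for which this happens for both choices of $P$.

Choose distinct scalars $t_1,\dots,t_{32}$ and set
\[
y_s^2=w_1+t_sw_2,\qquad y_sy_{s+1}=w_3,\qquad y_sy_r=0\ \text{ if }|s-r|>1.
\]
Let $D_0$ be the span of the $y_s$ with $s$ even. Set $D_0U=0$, and let the sixteen $y_s$ with $s$ odd act on $U$ as a basis of $\Hom_k(U,W)$. For $d\in D$ define $\theta_d\in\End_k(W)$ by $\theta_d(xu)=du$ for $u\in U$. Every endomorphism of $W$ has this form. Let $\pi\colon W\to k$ be the coefficient of $w_4$, so that $\pi(D^2)=0$.

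For $p=\sum p_sy_s$ and even $s$ we have $y_sp=p_s(w_1+t_sw_2)+(p_{s-1}+p_{s+1})w_3$, where $p_{33}=0$. Hence
\begin{equation}\label{even}
p\in D\ \text{ and }\ D_0p=0\quad\text{imply}\quad p=0.
\end{equation}

Let $(\varphi,\psi)$ be a solution for $P=C$. Subtracting a trivial solution, we may assume that both maps take values in $D\oplus U$. Taking $c=v=x$ in \eqref{adjoint} shows that $\varphi(x)=p+u$ and $\psi(x)=p'+u$, with $p,p'\in D$ and the same $u\in U$. Taking just one of $c$, $v$ equal to $x$ gives
\[
x\varphi(d)=d(p'+u)\quad\text{and}\quad x\psi(d)=d(p+u)\quad\text{for } d\in D.
\]
Applying $\pi$ to $c\varphi(d)=\psi(c)d$ now yields
\[
\pi\theta_c\big(d(p'+u)\big)=\pi\theta_d\big(c(p+u)\big)\quad\text{for } c,d\in D.
\]
For $c\in D_0$ this says that $\pi\theta_d(cp)=0$ for all $d$, so $cp=0$. Thus $p=0$ by \eqref{even}, and likewise $p'=0$. What remains is $\pi(\theta_c\theta_d-\theta_d\theta_c)(xu)=0$. Commutators span the endomorphisms of trace zero, and these carry a given nonzero vector to any vector. Hence $u=0$.

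So $\varphi$ and $\psi$ kill $x$ and map $D$ to $D$. View them as matrices, and compare the coefficients of $w_1$, $w_2$, $w_3$ in \eqref{adjoint}. We find that $\varphi=\psi^\top$, and that this matrix commutes with $\operatorname{diag}(t_1,\dots,t_{32})$ and with the adjacency matrix of a path. It is therefore scalar, and the solution is trivial.

Let now $(\varphi,\psi)$ be a solution for $P=V$. By the previous case, after subtracting a trivial solution we have $\varphi(C)=0$, $\varphi(U)\subseteq D\oplus U$, and $\psi(c)=\ell(c)x$ for a linear form $\ell$ on $C$. If $\varphi(u_s)=p+u$, then $c(p+u)=\ell(c)w_s$ for all $c\in C$.

Take first $s=4$. Then $D_0p\subseteq D^2\cap kw_4=0$, so $p=0$. Next, $Du\subseteq kw_4$ forces $u=0$, and hence $\ell=0$. For arbitrary $s$, the choice $c=x$ now gives $u=0$, and \eqref{even} gives $p=0$. The solution is trivial.
\end{proof}

\begin{chunk}\label{notation}
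Fix a multiplication as in Lemma \ref{general}, and let $R=k\oplus V\oplus W$. Property (1) gives
\[
(0:_Rx)=C\oplus W=CR,\qquad(0:_RC)=kx\oplus W=xR,\qquad(0:_RV)=W=\fm^2.
\]
Set $A=R/\fm^2$ and $Y=R/xR$, both generated in degree $0$. For every module $N$,
\begin{equation}\label{extY}
\Ext^1_R(Y,N)\cong(0:_NC)/xN.
\end{equation}
In particular, $\Ext^1_R(Y,R)=0$.

Let $\mathcal C$ be the class of nonzero graded modules that have a finite filtration by graded submodules with all factors isomorphic to $A$ or $Y$. A \emph{linear embedding} of $Z\in\mathcal C$ is an injective homomorphism $Z\to R^b$ that is homogeneous of degree $1$. Its image lies in $\fm R^b$, so $Z$ is the first syzygy of its cokernel.
\end{chunk}

\begin{lemma}\label{horseshoe}
Let $\mathcal D$ be a class of graded modules closed under extensions, and let $n\ge1$. If $A^n$ and $Y^n$ have linear embeddings with cokernels in $\mathcal D$, then so does $Z^n$ for every $Z\in\mathcal C$.
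\end{lemma}

\begin{proof}
We induct on the length of a filtration. Take an exact sequence $0\to Z'\to Z\to Z''\to0$ with $Z'\in\mathcal C$ and $Z''\in\{A,Y\}$. Choose linear embeddings $(Z')^n\to G'$ and $(Z'')^n\to G''$ with cokernels in $\mathcal D$.

The module $\Ext^1_R(Z'',R)$ vanishes in degree $1$. Indeed, $\Ext^1_R(Y,R)=0$, and $\Ext^1_R(A,R)$ is a quotient of $\Hom_R(W,R)=\Hom_k(W,W)$, which lies in degree $0$. So the first embedding extends to a map $Z^n\to G'$ of degree $1$. Together with the composite $Z^n\to(Z'')^n\to G''$, it defines a map $Z^n\to G'\oplus G''$. By the snake lemma this map is injective, and its cokernel is an extension of the two given cokernels.
\end{proof}

\begin{lemma}\label{steps}
Let $Z\in\mathcal C$.
\begin{enumerate}[\quad\rm(1)]
\item $Z^4$ has a linear embedding with cokernel in $\mathcal C$.
\item $Z$ has a linear embedding whose cokernel $M$ satisfies $\Ext^1_R(Y,M)=0$ and $\Ext^1_R(M,R)=0$.
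\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{horseshoe}, it suffices in both parts to treat $A$ and $Y$.

(1) Define $\alpha\colon R\to R^9$ and $\beta\colon R^4\to R^{37}$ by
\[
\alpha(r)=(xr,y_1r,\dots,y_8r),\qquad
\beta(r_1,\dots,r_4)=\Big(\alpha(r_1),\dots,\alpha(r_4),\sum_su_sr_s\Big).
\]
Lemma \ref{general}(1) and the relations $xu_s=w_s$ give $\Ker\alpha=xR$ and $\Ker\beta=\fm^2R^4$. So $\alpha$ and $\beta$ induce linear embeddings of $Y$ and $A^4$. In degree $2$ their images have dimensions $36=\dim W^9$ and $148=\dim W^{37}$. Both cokernels are thus killed by $\fm^2$.

Projection to the coordinates given by multiplication with $x$ induces surjections $\Coker\alpha\to Y$ and $\Coker\beta\to Y^4$. Their kernels are generated by the remaining $8$, respectively $33$, basis vectors. In degree $1$ these kernels have dimensions
\[
9\cdot37-1-36=8\cdot37\quad\text{and}\quad37\cdot37-4-4\cdot36=33\cdot37,
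\]
so they are isomorphic to $A^8$ and $A^{33}$. Hence both cokernels lie in $\mathcal C$. For $Y^4$, take four copies of $\alpha$.

(2) For $P\in\{C,V\}$, let $G$ be the free module $\Hom_k(P,R)$, and set $M=G/R\iota$. The annihilator of $\iota$ is $(0:_RP)$. So $R\iota\subseteq G$ is a linear embedding of $Y$ if $P=C$, and of $A$ if $P=V$.

A homomorphism $R\iota\to R$ sends $\iota$ into $(0:_R(0:_RP))=PR$. It is therefore the restriction of an $R$-linear combination of evaluations at elements of $P$. This proves $\Ext^1_R(M,R)=0$.

By \eqref{extY}, it remains to show that every homogeneous $\varphi\in G$ with $C\varphi\subseteq R\iota$ lies in $R\iota+xG$. In degree $0$, the map $x\varphi\in k\iota$ has rank at most $1$, so $\varphi=0$. In degree $1$, choose a linear map $\psi\colon C\to V$ with $c\varphi=\psi(c)\iota$ and apply Lemma \ref{general}(2). In degree $2$, use $xV=W$.
\end{proof}

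\begin{proof}[Proof of Theorem {\rm\ref{single}}]
Starting from $Y$, apply Lemma \ref{steps}(1) a total of $i-2$ times. This produces $Z\in\mathcal C$ whose $(i-2)$nd syzygy is $Y^n$, with $n=4^{i-2}$. Let $M$ be the module given by Lemma \ref{steps}(2). Then $\Ext^1_R(M,R)=0$, and $M$ is not free because $M_1\cong Z\ne0$. Since $M_{i-1}\cong Y^n$, we have
\[
\Ext^i_R(M,M\oplus R)\cong\Ext^1_R(Y,M\oplus R)^n=0.\qedhere
\]
\end{proof}

\section{A rigid module}\label{rigid module}

Finally, we show that for $i=1$ no value other than $j=2$ can be used in Theorem \ref{main}. Here $k=\mathbb C$.

\begin{theorem}\label{rigid}
There are a standard graded $\mathbb C$-algebra $R$ with Hilbert series $1+36t+35t^2$ and a non-free $R$-module $M$ such that $\Ext^1_R(M,M)=0$ and $\Ext^j_R(M,R)=0$ for all positive $j\ne2$.
\end{theorem}

The starting point is a family of matrices of the kind used by Gasharov and Peeva \cite{GP} and by Jorgensen and \c Sega \cite{JS}. We enlarge the ring so that the transpose of one matrix acquires extra syzygies. These obstruct all nontrivial first-order deformations.

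\begin{chunk}\label{core}
Let $V_0$ have basis $v,x,y,z$, and let $W_0$ have basis $vx,vy,vz$. Define the remaining products, and matrices $T_n$ for $n\in\mathbb Z$, by
\begin{gather*}
v^2=x^2=y^2=z^2=xy=0,\qquad xz=-2vx,\qquad yz=-vy,\\
T_n=\begin{pmatrix}v&2^nx\\y&z\end{pmatrix}.
\end{gather*}
Then $T_nT_{n+1}=0$. Both $T_n$ and $T_n^\top$ map $V_0^{\oplus2}$ onto $W_0^{\oplus2}$. Indeed, with $t=2^n$, their images contain, respectively,
\begin{gather*}
(0,vy),\ (vx,0),\ (vy,0),\ (vz,-vy),\ (tvx,vz),\ (0,-2vx);\\
(0,tvx),\ (vx,0),\ (vy,0),\ (vz,-2tvx),\ (vy,vz),\ (0,-vy).
\end{gather*}
Set $T=T_0$ and $\mathcal T=\{gT+Tg'\mid g,g'\in\Mat_2(k)\}$. The entries of $T$ are linearly independent, so $gT+Tg'=0$ only when $g=-g'$ is scalar. Thus $\mathcal T$ is a $7$-dimensional subspace of the $16$-dimensional space $\Mat_2(V_0)$.
\end{chunk}

\begin{chunk}\label{triples}
A linear map $\sigma\colon V_0\to\Mat_2(k)$, applied entrywise, turns $B\in\Mat_2(V_0)$ into a $4\times4$ matrix $\sigma(B)$. Let $\mathcal X$ be the variety of triples $(\sigma,\xi,\eta)$, where $\xi\in k^2\oplus k^2$ is a nonzero vector, $\eta$ is a nonzero linear form on $k^2\oplus k^2$, and
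\[
\sigma(T^\top)\xi=0,\qquad\eta\,\sigma(T^\top)=0.
\]
Call a triple \emph{good} if the following hold:
\begin{enumerate}[\quad\rm(1)]
\item $\sigma(T_n)$ is invertible for all $n$.
\item $\sigma(T_n^\top)$ is invertible for all $n\ne0$.
\item The two components of $\xi$ form a basis of $k^2$, and those of $\eta$ form a basis of its dual.
\end{enumerate}
\end{chunk}

\begin{lemma}\label{good}
There are good triples $(\sigma_s,\xi_s,\eta_s)$, $1\le s\le16$, such that $\mathcal T$ is the common kernel of the linear forms $B\mapsto\eta_s\sigma_s(B^\top)\xi_s$ on $\Mat_2(V_0)$.
\end{lemma}

\begin{proof}
The map $\sigma\mapsto\sigma(T^\top)$ is a linear bijection onto $\Mat_4(k)$. So $\mathcal X$ is a vector bundle over the space of pairs $(\xi,\eta)$, and it is irreducible.

Let $\sigma_0$ send $v,y,x,z$ to the matrix units $E_{11},E_{12},E_{21},E_{22}$. Then $\sigma_0(T^\top)$ has rank one, while each $\sigma_0(T_n)$ has exactly one nonzero entry in every row and column. Thus (1) holds at some point of $\mathcal X$. Sending $v,x,y,z$ to the identity matrix gives a point where (2) holds, and (3) holds at some point because every pair $(\xi,\eta)$ occurs. The good triples are therefore a countable intersection of nonempty open subsets of $\mathcal X$. As $k=\mathbb C$, they are Zariski dense.

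Every form $B\mapsto\eta\sigma(B^\top)\xi$ coming from $\mathcal X$ vanishes on $\mathcal T$. The map $B\mapsto\sigma_0(B^\top)$ is a bijection onto $\Mat_4(k)$, and $\sigma_0(T^\top)$ has left and right kernels of dimension $3$. So the forms with $\sigma=\sigma_0$ span a space of dimension $9$, which must be the annihilator of $\mathcal T$. By density the forms coming from good triples span it as well. Choose nine that do, and add any seven good triples.
\end{proof}

\begin{chunk}\label{ring}
For $1\le s\le16$ let $V_s$ and $W_s$ be copies of $k^2$. Set
\[
V'=\bigoplus_{s=1}^{16}V_s,\qquad W'=\bigoplus_{s=1}^{16}W_s,\qquad V=V_0\oplus V',\qquad W=W_0\oplus W'.
\]
We view the components $\xi_{s1},\xi_{s2}$ of $\xi_s$ as a basis of $V_s$, and $\xi_s$ as a row with entries in $V$. We view the components $\eta_{s1},\eta_{s2}$ of $\eta_s$ as coordinates on $W_s$, extended by zero on the other summands of $W$. For a row $(w,w')$ with entries in $W$, put $\eta_s(w,w')=\eta_{s1}(w)+\eta_{s2}(w')$.

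The product $V_0\times V_0\to W_0$ is that of \ref{core}, and $V_0\times V_s\to W_s$ is given by $\sigma_s$. To define $V'\times V'\to W'$, label the integers $1\le r\le16$ by the triples in $\{1,2\}^3$, using each triple twice. If $r$ has label $(p,q,c)$, set
\[
\eta_{rc}(\xi_{sp}\,\xi_{s+8,q})=\eta_{rc}(\xi_{s+8,q}\,\xi_{sp})=1\quad\text{for }1\le s\le8,
\]
and let all other values of $\eta_{r1}$ and $\eta_{r2}$ on products of basis vectors of $V'$ be zero.

This defines $R=k\oplus V\oplus W$, with $\dim V=36$ and $\dim W=35$. The equations of $\mathcal X$ become
\begin{equation}\label{relations}
\xi_sT=0\quad\text{and}\quad\eta_r(hT)=0\quad\text{for all $r$, $s$ and all rows } h\in V^{\oplus2}.
\end{equation}
\end{chunk}

\begin{lemma}\label{obstruction}
If $B\in\Mat_2(V)$ satisfies $\eta_r(\xi_sB)=0$ for all $r$, $s$, then $B\in\mathcal T$.
\end{lemma}

\begin{proof}
Write $B=B_0+B'$, with entries in $V_0$ and $V'$, respectively. Fix $s$ and a triple $(p,q,c)$, and choose $r\ne s$ with this label. The entries of $\xi_sB_0$ lie in $W_s$, so $\eta_r(\xi_sB')=0$. If $s\le8$, this number is the coefficient of $\xi_{s+8,q}$ in $B'_{pc}$. If $s>8$, it is the coefficient of $\xi_{s-8,p}$ in $B'_{qc}$. Hence $B'=0$. The equations with $r=s$ and Lemma \ref{good} now give $B\in\mathcal T$.
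\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{rigid}}]
By \ref{core} and \ref{triples}, each $T_n$ maps $V^{\oplus2}$ onto $W^{\oplus2}$, and so does $T_n^\top$ when $n\ne0$.

Suppose $P,Q\in\Mat_2(V)$ have this surjectivity property and $PQ=0$. Then $R^2\xrightarrow{Q}R^2\xrightarrow{P}R^2$ is exact. Indeed, each matrix has linearly independent columns, as $36<70$. In degree $1$ the kernel of $P$ has dimension $72-70=2$, so it is spanned by the columns of $Q$. In degree $2$ the map $Q$ is onto.

Let $L$ be the space of rows $h\in V^{\oplus2}$ with $hT=0$. Let $S$ be a $b\times2$ matrix whose rows form a basis of $L$, and set $M=\Coker S$. The rows of $T_{-1}$ lie in $L$, so
\[
\Ima T\subseteq\Ker S\subseteq\Ker T_{-1}=\Ima T.
\]
Thus $M$ is not free, and it has the minimal free resolution
\[
\cdots\lra R^2\xrightarrow{\ T_2\ }R^2\xrightarrow{\ T_1\ }R^2\xrightarrow{\ T_0\ }R^2\xrightarrow{\ S\ }R^b.
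\]
For $j\ge3$ we get $\Ext^j_R(M,R)=\Ker T_{j-1}^\top/\Ima T_{j-2}^\top=0$.

Every homogeneous row $h$ with $hT=0$ is an $R$-linear combination of the rows of $S$. In degree $0$ we have $h=0$. In degree $1$ this is the definition of $S$, and in degree $2$ it follows from the surjectivity property of $T_{-1}^\top$. Hence $\Ext^1_R(M,R)=0$.

A homogeneous class in $\Ext^1_R(M,M)$ is represented by a $b\times2$ matrix $\Phi$ such that $\Phi T=SB$ for some $2\times2$ matrix $B$. Here all entries of $\Phi$ and $B$ have the same degree $n\in\{0,1,2\}$. It suffices to find $g\in\Mat_2(R)$ with $(\Phi-Sg)T=0$. The previous paragraph then gives $\Phi=\Gamma S+Sg$ for some matrix $\Gamma$, so the class is zero.

If $n=2$, take $g=0$. In the other cases, note that $\xi_s\in L$. Thus $\xi_sB=h_sT$, where $h_s$ is a $k$-linear combination of the rows of $\Phi$.

If $n=0$, then the entries of $\xi_1B$ lie in $V_1\cap V_0=0$. Since $\xi_{11}$ and $\xi_{12}$ are linearly independent, $B=0$, and we take $g=0$.

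If $n=1$, then \eqref{relations} gives $\eta_r(\xi_sB)=0$ for all $r$, $s$. By Lemma \ref{obstruction} we have $B=gT+Tg'$. As $ST=0$, it follows that $\Phi T=SgT$.

Therefore $\Ext^1_R(M,M)=0$.
\end{proof}

\end{document}
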